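\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\lambda}
\renewcommand{\d}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The Welschinger invariants of toric del Pezzo surfaces with many conjugate pairs of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Welschinger invariants of an ample class $nD$ on a real toric del Pezzo surface are positive for large $n$, with up to $\varepsilon n$ pairs of conjugate point constraints, and we find their asymptotics. They are logarithmically equivalent to the Gromov-Witten invariants exactly when the number of pairs is $o(n)$. The proof reads the open WDVV equations as evolution equations in the variable that counts conjugate pairs.
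\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the growth of the Welschinger invariants of the real toric del Pezzo surfaces when many of the point constraints are not real.

Throughout, $X$ is $\CP^2$, $\CP^1\times\CP^1$, or the blowup of $\CP^2$ at one, two or three general real points, with the standard real structure. We write $c=c_1(X)$ and $r=b_2(X)$. Let $N_B$ be the number of rational curves of class $B$ through $c\cdot B-1$ generic points. For $k=c\cdot B-1-2m\ge0$, the Welschinger invariant $W_{B,m}$ counts the real rational curves of class $B$ through $k$ real points and $m$ conjugate pairs. Each curve has the sign given by the parity of its number of isolated real nodes~\cite{We}.

Itenberg, Kharlamov and Shustin~\cite{IKS} proved that for an ample class $D$,
\begin{equation}\label{eq:IKS}
\log W_{nD,0}=\log N_{nD}+O(n)=(c\cdot D)\,n\log n+O(n).
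\end{equation}
They extended positivity and~\eqref{eq:IKS} to $m\le3$ pairs on the plane and to $m\le 2$ pairs on its blowups. They also conjectured positivity and monotonicity in $m$. Whether logarithmic equivalence survives for larger $m$ was left open; see also Shustin's Conjecture 0.4 in~\cite{Sh}. The obstacle is that conjugate pairs produce tropical curves of both signs.

Horev and Solomon~\cite{HS} computed the Welschinger invariants of blowups of the plane by combining Solomon's open WDVV equations into a recursion. We use the same equations, and the same principle that they tie the invariants with conjugate pairs to those without. Instead of extracting coefficients, we use the equations to transport the singularities of the potential. This gives the following results.

\begin{thm}\label{thm:main}
Let $D$ be an ample class on $X$. There are constants $\varepsilon,C>0$ and a real analytic function $s$ on $[0,\varepsilon]$ such that, uniformly for $0\le m\le\varepsilon n$,
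\begin{equation}\label{eq:main}
W_{nD,m}=C\,k!\;n^{\,m-(r+4)/2}\,e^{\,n\,s(m/n)}\Bigl(1+O\Bigl(\frac{m+1}{n}\Bigr)\Bigr),
\end{equation}
where $k=n\,c\cdot D-1-2m$. For large $n$, the invariants in this range are positive and strictly decreasing in $m$, and
\[
\log W_{nD,m}=(n\,c\cdot D-m)\log n+O(n).
\]
\end{thm}

\begin{thm}\label{thm:upper}
There is a constant $C$ such that $|W_{B,m}|\le C^{\,c\cdot B}\,k!\,m!$ for all $B$ and $m$, where $k=c\cdot B-1-2m$.
\end{thm}

\begin{cor}\label{cor:iff}
Let $D$ be ample and let $0\le 2m(n)\le n\,c\cdot D-1$. Then
\[
\lim_{n\to\infty}\frac{\log |W_{nD,m(n)}|}{\log N_{nD}}=1
\quad\text{if and only if}\quad m(n)=o(n).
\]
\end{cor}

In particular, for large $d$, every generic real configuration of $3d-1$ points in the plane with $m\le\varepsilon d$ conjugate pairs lies on at least $d^{\,3d-m}e^{-O(d)}$ real rational curves of degree $d$.

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:app}. Section~\ref{sec:fold} shows that the potential has a square root singularity, and that this singularity persists when conjugate pairs are introduced. Section~\ref{sec:floor} excludes competing singularities. Theorem~\ref{thm:main} and Corollary~\ref{cor:iff} are deduced in Section~\ref{sec:proof}.

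For $\CP^1\times\CP^1$, positivity and the logarithmic lower bound were already proved for all $m$ in~\cite{IKS}. For the other four surfaces, we know of no earlier proof of positivity or of~\eqref{eq:IKS} for an arbitrary fixed $m$, or for unbounded $m$. Some restriction on $m$ is necessary: Arroyo, Brugall\'e and L\'opez de Medrano~\cite{ABL} found that the plane invariant of degree $7$ with $10$ pairs is $-14336$. We do not determine the largest admissible $\varepsilon$, and beyond $\varepsilon n$ pairs we prove only the upper bound.

Several ingredients come from elsewhere. The linear system of Section~\ref{sec:linear} is Dubrovin's system for the periods of a Frobenius manifold~\cite{Du}. The relation between open WDVV solutions and Landau-Ginzburg superpotentials appears in~\cite{Alc,Alm}. Singularity analysis of the closed WDVV equation goes back to Di Francesco and Itzykson~\cite{DI}; see~\cite{GTX} for recent results. The argument of Section~\ref{sec:floor} is modelled on Kesten's pattern theorem~\cite{Ke}.

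\section{Welschinger invariants and open WDVV equations}

\subsection{Known properties of the invariants}

We identify $H=H_2(X;\Z)$ with $H^2(X;\Z)$. If $N_B\ne0$, then $B$ is nef or is the class of an exceptional curve, and there are finitely many such $B$ with given $c\cdot B$. Those with $c\cdot B=1,2,3$ are, respectively, the exceptional classes, the fibres of conic bundles, and the pullbacks of a line under a blowdown to $\CP^2$. We denote them by $E$, $F$ and $L$. Sums over $E$, $F$ or $L$ run over all classes of that kind. The invariants of these classes equal $1$.

\begin{prop}[\cite{IKS}]\label{prop:known}
\begin{enumerate}
\item There is a constant $C$ with $|W_{B,m}|\le N_B\le C^{\,c\cdot B}(c\cdot B)!$.
\item We have $W_{B,0}\ge0$ and $W_{B,1}\ge0$ for all $B$.
\item For $D$ ample, $W_{D,0}>0$ and~\eqref{eq:IKS} holds.
\end{enumerate}
\end{prop}

Part 1 follows from the inequalities $N_{dL-\sum d_iE_i}\le N_{dL}/\prod d_i!$ and $N_{dL}\le(3d)!$ of~\cite[Sections 1 and 2.4]{IKS}. Part 2 is proved there for ample classes; see Section 3.2 of that paper for $m=1$. A nef and big class is the pullback of an ample class on another surface in our list, and pullback does not change the invariants.

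\subsection{The potentials}

For $x\in H_\C$, define
\begin{align*}
\Omega(x,u,t)&=\sum_{B,m}W_{B,m}\,e^{B\cdot x}\frac{u^k}{k!}\frac{t^m}{m!},\qquad k=c\cdot B-1-2m,\\
\Phi(x,t)&=\frac18\sum_BN_B\,e^{2B\cdot x}\frac{(-2t)^{c\cdot B-1}}{(c\cdot B-1)!}.
\end{align*}
By Proposition~\ref{prop:known}, $\Phi$ is holomorphic near $H_\C\times\{0\}$. The series $\Omega$ is homogeneous:
\begin{equation}\label{eq:hom}
\Omega(x+sc,e^{-s}u,e^{-2s}t)=e^s\,\Omega(x,u,t).
\end{equation}
Subscripts denote derivatives. A subscript $a\in H_\C$ means the derivative in $x$ along $a$, and the gradient is defined by $\nabla h\cdot a=h_a$. We put
\[
f=\Omega|_{t=0},\qquad g=\Omega_t|_{t=0},\qquad w_B=\frac{W_{B,0}}{(c\cdot B-1)!}.
\]
Both $f$ and $g$ have non-negative coefficients.

For real $x$, let $\rho(x)$ be the radius of convergence of $f(x,\cdot)$, and let $\psi=-\log\rho$. Proposition~\ref{prop:known} gives $\rho>0$, and
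\begin{equation}\label{eq:coercive}
\psi(x)\ge\frac{D\cdot x}{c\cdot D}-C_D\qquad\text{for every ample }D.
\end{equation}
Thus $\psi$ is finite. It is convex by H\"older's inequality, and $\psi(x+sc)=\psi(x)+s$. The series $f$ converges on
\[
\D=\{(x,u):|u|<\rho(\Re x)\}.
\]

\subsection{Open WDVV equations}

The following equations are due to Solomon. They are stated in~\cite{HS} and were proved by Chen~\cite{Ch}. With Welschinger's signs they are relations (SWDVV1) and (SWDVV2) of~\cite[Theorem 1]{CZ}, which are recovered by comparing coefficients. Here we use that conjugation acts on $H$ by $-1$.

\begin{thm}
For all $a,b\in H_\C$,
\begin{align}
(a\cdot b)\,\Omega_{tu}&=\Omega_{au}\Omega_{bu}-\Omega_{ab}\Omega_{uu}+\nabla\Phi_{ab}\cdot\nabla\Omega_u+\Phi_{abt},\label{W1}\\
(a\cdot b)\,\Omega_{tt}&=\Omega_{at}\Omega_{bu}-\Omega_{ab}\Omega_{tu}+\nabla\Phi_{ab}\cdot\nabla\Omega_t-\nabla\Phi_{at}\cdot\nabla\Omega_b.\label{W2}
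\end{align}
\end{thm}

We need one more of Solomon's equations, which follows from these two.

\begin{lem}
For all $a\in H_\C$,
\begin{equation}\label{W3}
\Omega_{au}\Omega_{tu}-\Omega_{at}\Omega_{uu}+\nabla\Phi_{at}\cdot\nabla\Omega_u+\Phi_{att}=0.
\end{equation}
\end{lem}
\begin{proof}
Write $\mathcal R_1,\mathcal R_2$ for the right side minus the left side of~\eqref{W1}, \eqref{W2}, and $\mathcal R_3$ for the left side of~\eqref{W3}. Differentiation gives $\d_t\mathcal R_1-\d_b\mathcal R_3=\d_u\mathcal R_2$. So $\mathcal R_3$ does not depend on $x$. Each of its terms contains a factor $e^{B\cdot x}$ with $c\cdot B>0$, so it vanishes.
\end{proof}

\section{Application of the open WDVV equations}\label{sec:app}

\subsection{Evolution in the conjugate pair variable}

\begin{lem}\label{lem:CK}
Let $p$ be a point of $\D$, or a point of $\d\D$ near which $f$ continues holomorphically. Then $\Omega$, viewed as a series in $t$, is the Taylor series of a holomorphic function near $(p,0)$.
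\end{lem}
\begin{proof}
Equation~\eqref{W1} with $a=b=c$ and $t=0$ expresses $g_u$ as a differential polynomial in $f$. Hence $g$ converges on $\D$ and is holomorphic near $p$. Equation~\eqref{W2} with $a=b=c$ expresses $\Omega_{tt}$ through the other derivatives of order at most two, with holomorphic coefficients. It determines the series $\Omega$ from $f$ and $g$, and the Cauchy-Kovalevskaya theorem gives convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:CK} at the points $(x,0)$ with $x$ in the compact torus $iH_\R/2\pi iH$. We find $\delta>0$ such that $\Omega$ is holomorphic and bounded for such $x$ and $|u|,|t|\le\delta$. Cauchy's estimates give $|W_{B,m}|\le C\delta^{-k-m}k!\,m!$.
\end{proof}

\subsection{Linear equations}\label{sec:linear}

Put $\la=\Omega_u$. If $x$ is real, $0<u<\rho(x)$ and $t=0$, then $\la_u>0$. Near such a point we take $(x,t,\la)$ as coordinates and consider the Legendre transform $S=\Omega-u\la$.

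\begin{lem}\label{lem:S}
The function $S$ satisfies
\begin{align}
S_{ab}&=-(a\cdot b)S_{t\la}+\nabla\Phi_{ab}\cdot\nabla S_\la-\Phi_{abt}S_{\la\la},\label{S1}\\
S_{at}&=\nabla\Phi_{at}\cdot\nabla S_\la-\Phi_{att}S_{\la\la},\label{S2}\\
(a\cdot a)S_{tt}&=\Phi_{att}S_{a\la}-\Phi_{aat}S_{t\la}+\nabla\Phi_{aa}\cdot\nabla S_t-\nabla\Phi_{at}\cdot\nabla S_a.\label{S3}
\end{align}
\end{lem}
\begin{proof}
If each of $i,j$ is $t$ or an element of $H_\C$, then
\[
S_\la=-u,\quad S_i=\Omega_i,\quad S_{\la\la}=-\frac1{\la_u},\quad S_{i\la}=\frac{\la_i}{\la_u},\quad S_{ij}=\Omega_{ij}-\frac{\la_i\la_j}{\la_u}.
\]
Dividing~\eqref{W1} and~\eqref{W3} by $\la_u$ gives~\eqref{S1} and~\eqref{S2}. Equation~\eqref{W2} with $a=b$ becomes
\begin{multline*}
(a\cdot a)(S_{tt}+\la_tS_{t\la})=\la_aS_{at}-\la_tS_{aa}\\
+\nabla\Phi_{aa}\cdot(\nabla S_t+\la_t\nabla S_\la)-\nabla\Phi_{at}\cdot(\nabla S_a+\la_a\nabla S_\la).
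\end{multline*}
Substituting~\eqref{S1} and~\eqref{S2} for $S_{aa}$ and $S_{at}$ gives~\eqref{S3}.
\end{proof}

Let $\star$ be the small quantum product of $X$ with $q^B=e^{2B\cdot x}$. For $a,b\in H_\C$,
\begin{align*}
a\star b&=(a\cdot b)\,\pt+\sum_E(a\cdot E)(b\cdot E)q^E\,E+\sum_F(a\cdot F)(b\cdot F)q^F\,1,\\
a\star\pt&=\sum_F(a\cdot F)q^F\,F+\sum_L(a\cdot L)q^L\,1.
\end{align*}
Let $\mu$ act by $-1,0,1$ on $H^0,H^2,H^4$. At $t=0$, define a linear form $Z$ on $H^*(X;\C)$, depending on $(x,\la)$, by
\[
Z(1)=S_\la=-u,\qquad Z(b)=S_b=f_b,\qquad Z(\pt)=-S_t=-g.
\]
A prime denotes $\d_\la$.

\begin{lem}
For $a\in H_\C$ and $\alpha\in H^*(X;\C)$,
\begin{align}
\d_aZ(\alpha)&=Z'(a\star\alpha),\label{Z1}\\
Z'(2\la\alpha+c\star\alpha)&=Z(\alpha+2\mu\alpha).\label{Z2}
\end{align}
\end{lem}
\begin{proof}
For $\alpha=1$, equation~\eqref{Z1} is trivial. For $\alpha=b$ and $\alpha=\pt$, it is~\eqref{S1} and~\eqref{S2} at $t=0$. By~\eqref{eq:hom}, the functions $u,f_b,g,\la$ have weights $-1,1,3,2$. Therefore $(\d_c+2\la\d_\la)Z(\alpha)=Z(\alpha+2\mu\alpha)$, and~\eqref{Z2} follows from~\eqref{Z1}.
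\end{proof}

\section{The singularity of the open potential}\label{sec:fold}

Fix a real $x$, write $\rho=\rho(x)$, and take $t=0$ until Proposition~\ref{prop:fold}. As $u$ runs from $0$ to $\rho$, the function $\la$ increases from $\la_0=\sum_Fe^{F\cdot x}$ to a limit $\la_*>\la_0$. Its inverse function is $U=-Z(1)$.

\subsection{Continuation to the end point}

\begin{lem}\label{lem:bounded}
The limit $\la_*$ is finite, and $Z'$ is bounded as $\la\to\la_*$.
\end{lem}
\begin{proof}
Suppose $\la_*=\infty$, and put $Y(\alpha)=\la^{-1/2}Z(\la^{-\mu}\alpha)$. We have $\la^\mu(c\,\star)\la^{-\mu}=\la J$, where $J$ is the cup product with $c$ up to $O(1/\la)$. Equation~\eqref{Z2} becomes
\[
\la Y'(\alpha)=-Y\bigl((\tfrac12+\mu)J(2+J)^{-1}\alpha\bigr).
\]
As $\la\to\infty$, the operator on the right tends to one that raises degree and so is nilpotent. Hence $Y=O(\la^{1/4})$. This contradicts $Y(1)=-u\la^{1/2}$ and $u\to\rho$.

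Since $\la_u$ increases, $Z'(1)=-1/\la_u$ is bounded. The classes occurring in $\la$ are nef and have non-negative coefficients. So $|\la_b|\le C_b\la_c=C_b(2\la+u\la_u)$, and $Z'(b)=\la_b/\la_u$ is bounded. Finally, $Z(c)=f+u\la$ is bounded, and~\eqref{Z2} with $\alpha=c$ then bounds $Z'(\pt)$.
\end{proof}

The fan of $X$ can be chosen with rays among
\[
v_1=(1,0),\quad v_2=(1,1),\quad v_3=(0,1),\quad v_4=-v_1,\quad v_5=-v_2,\quad v_6=-v_3.
\]
For $\CP^1\times\CP^1$ we take $v_1,v_3,v_4,v_6$. For $\CP^2$ we take $v_2,v_4,v_6$, and for its blowups we add $v_3,v_1,v_5$ in this order. Let $\Delta_i$ be the toric divisor of $v_i$.

\begin{lem}\label{lem:semisimple}
Let $\Pi$ be the spectral projection of $c\,\star$ for the value $-2\la_*$, with $\Pi=0$ if this is not an eigenvalue. Then $(2\la_*+c\,\star)\Pi=0$ and $\Pi\mu\Pi=0$.
\end{lem}
\begin{proof}
Write $x=\sum x_i\Delta_i$. Put $a_i=e^{2x_i}$ if $v_i$ is in the fan and $a_i=0$ otherwise. By~\cite{Ba,Gi}, the quantum ring is generated by divisors and is the Jacobian ring of $P(y_1,y_2)=\sum a_iy^{v_i}$, with $c$ corresponding to $P$. The non-zero numbers among $q_i=a_ia_{i+3}$, $i=1,2,3$, are the $q^F$. So $\xi=2\la_*$ satisfies $\xi>2\sum\sqrt{q_i}$.

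We claim that the critical points of $P$ on the level $-\xi$ are non-degenerate. The polynomial $y_2(P+\xi)$ is quadratic in $y_2$. Its discriminant, multiplied by $y_1^2$, is
\[
(a_1y_1^2+\xi y_1+a_4)^2-4y_1(a_2y_1+a_3)(a_6y_1+a_5)=\sum_{j=0}^4b_jy_1^j.
\]
At a singular point of the curve $P=-\xi$, this quartic vanishes to second order, and its quadratic term is a non-zero multiple of the Hessian of $P$. A degenerate critical point would thus give a triple root. The classical invariant $I=12b_0b_4-3b_1b_3+b_2^2$ would then vanish. However,
\[
I=\Bigl(\xi^2-4\sum_iq_i\Bigr)^2-48\sum_{i<j}q_iq_j+24\,\xi\,(a_1a_3a_5+a_2a_4a_6),
\]
and $\xi^2-4\sum q_i>8\sum_{i<j}\sqrt{q_iq_j}$. So $I>0$, which proves the claim.

Hence the image of $\Pi$ has a basis of orthogonal idempotents $e_i$, and the first assertion follows. The second is a standard consequence of homogeneity; compare~\cite{CDG}. The $e_i$ deform holomorphically with $x$, and we write $\alpha\star e_i=\chi_i(\alpha)e_i$. Let $(\mu_{ji})$ be the matrix of $\Pi\mu\Pi$. Its diagonal vanishes because $\mu$ is skew for the Poincar\'e pairing. The formulae for $\star$ give
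\[
\d_a(c\,\star)=2\bigl(a\,\star\;+\;[\,a\,\star\,,\mu\,]\bigr).
\]
Differentiating $c\star e_i=\chi_i(c)e_i$ shows that $\Pi\,\d_a(c\,\star)\,e_i$ is a multiple of $e_i$ at $x$. So $(\chi_j(a)-\chi_i(a))\mu_{ji}=0$ for $j\neq i$ and all $a$. Divisors generate the ring, so they separate $\chi_i$ from $\chi_j$, and $\mu_{ji}=0$.
\end{proof}

\begin{lem}\label{lem:continue}
The function $Z$ continues holomorphically in $(x,\la)$ to a neighbourhood of $(x,\la_*)$, and $U'(\la_*)=0$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:semisimple}, the system~\eqref{Z2} has at most a simple pole at $\la_*$. Its residue $M=\frac12(1+2\mu)\Pi$ satisfies $M^2=\frac12M$. So
\[
Z=Z_0+(\la_*-\la)^{1/2}Z_1,
\]
where $Z_0,Z_1$ are holomorphic at $\la_*$, and $Z_1(\la_*)\ne0$ unless $Z_1\equiv0$. Lemma~\ref{lem:bounded} forces $Z_1\equiv0$. Now apply the Cauchy-Kovalevskaya theorem to~\eqref{Z1}, one coordinate of $x$ at a time. By uniqueness, the resulting function agrees with $Z$ near $(x,\la)$ for $\la$ slightly smaller than $\la_*$.

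If $U'(\la_*)\ne0$, then $\la$ would be holomorphic at $u=\rho$, contrary to Pringsheim's theorem.
\end{proof}

\subsection{Non-degeneracy}

\begin{lem}\label{lem:nondeg}
At $(x,\la_*)$ we have $Z'(\pt)<0$ and $U''<0$.
\end{lem}
\begin{proof}
All functions are evaluated at $(x,\la_*)$, where $Z'(1)=0$. Equation~\eqref{Z2} with $\alpha=\pt$ gives
\[
-2\la_*Z'(\pt)=3g+2\sum_Fq^FZ'(F).
\]
Here $g>0$ by Proposition~\ref{prop:known}, and $Z'(F)=\lim\la_F/\la_u\ge0$. This proves the first inequality.

Since $U$ increases up to $\la_*$, it suffices to rule out $U''=0$. Assume that it holds. The function $\la$ is convex in $(x,\log u)$, so $\log U$ is concave in $(x,\la)$. Its Hessian remains negative semidefinite at $\la_*$, where the $\la\la$ entry is zero. So $\d_aU'=0$ for all $a$. By~\eqref{Z1}, this means that $Z''$ vanishes on $H^2$, as well as on $H^0$.

Differentiating~\eqref{Z2} gives $Z''(2\la\alpha+c\star\alpha)=Z'(2\mu\alpha-\alpha)$. Put $\kappa=-Z''(\pt)$. Taking $\alpha=b$ and $\alpha=\pt$, we get
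\[
Z'(b)=\kappa\,(c\cdot b),\qquad Z'(\pt)=-2\la_*\kappa.
\]
Now~\eqref{Z2} with $\alpha=1$ gives $\kappa=\rho/c^2$, and with $\alpha=b$ it gives $\nabla f=\kappa\sum_Eq^EE$. Put $p_E=\kappa e^{E\cdot x}$ and $d_E=p_E^2-p_E$. Expanding $\nabla f$ and moving the exceptional classes to one side, we obtain
\begin{equation}\label{eq:A}
\sum_Ed_E\,E=A,\qquad\text{where}\quad A=\kappa\sum_{B\text{ nef}}w_B\,e^{B\cdot x}\rho^{\,c\cdot B-1}B.
\end{equation}
By Proposition~\ref{prop:known}, the class $A$ is positive on every curve. This is already a contradiction if $X$ has no exceptional curves.

Otherwise, choose $E$ with $p_E$ maximal. Since $A\cdot c>0$, we have $p_E>1$. Thus $d_E>0$, and $d_E$ is also maximal. The curve $E$ meets at most two other exceptional curves. Since $A\cdot E>0$, it meets exactly two, $E'$ and $E''$, and
\[
A\cdot E=d_{E'}+d_{E''}-d_E\le\min(d_{E'},d_{E''}).
\]
In particular $p_{E'},p_{E''}>1$. The class $E'+E+E''$ is the pullback of a line, and it has intersection $1$ with $E$. Keeping only its term in~\eqref{eq:A}, we find
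\[
p_{E'}^2>d_{E'}\ge A\cdot E\ge\tfrac12(c^2)^2\,p_{E'}p_Ep_{E''}>p_{E'}^2,
\]
which is absurd.
\end{proof}

\subsection{Adding conjugate pairs}

\begin{prop}\label{prop:fold}
Let $x_0$ be real. There are functions $R(x,t)$, $\ell(x,t)$ and $h(x,t,v)$, holomorphic near $x=x_0$, $t=v=0$ and real for real arguments, with the following properties.
\begin{enumerate}
\item Near $(x_0,\rho(x_0),0)$, the function $\Omega_u$ continues to the complement of the slit $u\in R(x,t)+[0,\infty)$ as
\begin{equation}\label{eq:sqrt}
\Omega_u=\ell(x,t)-v\,h(x,t,v),\qquad v=(R(x,t)-u)^{1/2}.
\end{equation}
\item We have $h(x_0,0,0)>0$ and $R_t(x_0,0)<0$.
\item For real $x$ near $x_0$, we have $R(x,0)=\rho(x)$.
\end{enumerate}
\end{prop}
\begin{proof}
At $t=0$ we have $S=Z(c)+2\la Z(1)$ and $S_t=-Z(\pt)$. By Lemma~\ref{lem:continue}, both are holomorphic near $(x_0,\la_*)$. Equation~\eqref{S3} with $a=c$ has Cauchy-Kovalevskaya form in $t$, and its coefficients do not depend on $\la$. So $S$ continues holomorphically to a neighbourhood of $(x_0,0,\la_*)$.

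By Lemmas~\ref{lem:continue} and~\ref{lem:nondeg}, the function $u=-S_\la$ of $\la$ has a non-degenerate maximum at $\la_*$. For nearby $(x,t)$, let $\ell$ be the critical point and $R$ the critical value. Inverting gives~\eqref{eq:sqrt} with $h>0$. Moreover $R_t=-S_{t\la}=Z'(\pt)<0$.

For real $x$ near $x_0$, formula~\eqref{eq:sqrt} continues $f_u$ along the positive axis up to $R(x,0)$, where the derivative blows up. Pringsheim's theorem gives part 3.
\end{proof}

\begin{cor}\label{cor:psi}
The function $\psi$ is real analytic, and its Hessian is positive definite modulo $c$. For each ample $D$, there is a real $x_0$ with $\psi(x_0)=0$ and $\nabla\psi(x_0)=D/(c\cdot D)$.
\end{cor}
\begin{proof}
Analyticity follows from Proposition~\ref{prop:fold}. Apply~\eqref{eq:coercive} to ample classes surrounding $D$. It shows that $\psi(x)-D\cdot x/(c\cdot D)$ is proper and bounded below on $H_\R/\R c$. A minimum, translated along $c$, is the required $x_0$. Properness also shows that $\psi$ is not affine on any line whose direction is not $c$.

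Suppose the Hessian at $x$ vanishes on a real vector $V\notin\R c$. Then $\phi(z)=-\log R(x+zV,0)$ is an affine function plus $\gamma z^p+O(z^{p+1})$, where $\gamma\ne0$ and $p\ge3$. The branch point of~\eqref{eq:sqrt} cannot lie in $\D$, so $\Re\phi(z)\le\phi(\Re z)$ for small $z$. Hence
\[
\gamma(\cos p\vartheta-\cos^p\vartheta)\le0\qquad\text{for all }\vartheta.
\]
The bracket is negative for small $\vartheta\neq 0$ and positive at $\vartheta=2\pi/p$, a contradiction.
\end{proof}

\section{Floor diagrams and absence of other singularities}\label{sec:floor}

\subsection{Floor diagrams}

We recall the formula of Brugall\'e and Mikhalkin~\cite{BM} for $W_{B,0}$, using the fan chosen in Section~\ref{sec:fold}. A \emph{type} is a pair of rays of the fan, one from $\{v_4,v_5\}$ and one from $\{v_1,v_2\}$. Its \emph{divergence} is the sum of their second coordinates, which lies in $\{-1,0,1\}$.

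An \emph{odd floor diagram} is an oriented tree with the following data. Each vertex, called a floor, has a type. Each bounded edge has an odd positive weight. Floors may also carry incoming ends and, if $v_3$ is in the fan, outgoing ends, all of weight $1$. At each floor, the incoming weight minus the outgoing weight equals the divergence.

The class $B$ of a diagram is determined by the numbers $B\cdot\Delta_i$. These count incoming ends for $i=6$, outgoing ends for $i=3$, and floors whose type contains $v_i$ otherwise. A diagram of class $B$ has $k=c\cdot B-1$ floors, edges and ends. A \emph{marking} is a total order on them that is compatible with the orientation. For $B$ nef and big, $W_{B,0}$ is the number of isomorphism classes of marked odd floor diagrams of class $B$.

We replace a marking by an assignment of times in $[0,1]$ to the floors, edges and ends, increasing along the orientation. Each marking then contributes volume $1/k!$. So, up to finitely many terms, $f(x,1)$ is the integral of $e^{B\cdot x}$ over the isomorphism classes of timed diagrams.

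\subsection{Continuation at non-real points}

\begin{prop}\label{prop:aperiodic}
Let $x_0$ be as in Corollary~\ref{cor:psi}, and let $\theta\in H_\R\setminus2\pi H$. Then $f$ continues holomorphically to a neighbourhood of $(x_0+i\theta,1)$.
\end{prop}
\begin{proof}
By~\eqref{eq:hom}, it suffices to continue $f(x,1)$. We group the diagrams so that the phases cancel within each group.

\emph{Choice of a pattern.} Fix a type $T$ of divergence $\delta$ and an integer $j\ge2$, and put $j'=j-1-\delta$. For $\CP^2$ we allow only $j=2$, so that $j'=0$. Call a floor \emph{special} if it has type $T$ and exactly the following attachments: $j'$ outgoing ends, one outgoing bounded edge of weight $1$, and $j$ incoming edges or ends of weight $1$. A \emph{bud} is a special floor whose incoming attachments are all ends, taken together with its ends and its outgoing edge.

Replacing an incoming end of a diagram by a bud changes the class by an element $\beta=\beta(T,j)$ of $H$. These elements generate $H$. For $\CP^2$, the element $\beta$ is the line class. Otherwise, subtracting a combination of the $\beta(T,2)$ from any class kills its intersections with $\Delta_1,\Delta_2,\Delta_4,\Delta_5$. What remains is a multiple of the fibre class $\beta(T,3)-\beta(T,2)$. Since $H$ is unimodular, we can choose $T$ and $j$ with $e^{i\beta\cdot\theta}\ne1$.

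\emph{Grouping.} A \emph{site} is a bud, or an incoming end that is not part of a bud. The \emph{core} of a timed diagram is obtained by deleting all sites and recording the number $n_v$ of sites attached to each remaining floor $v$. The diagrams with a given core arise by making each site an end or a bud. The only restriction is that, at a special floor with $n_v=j$, the sites may not all be ends.

Put $\zeta=e^{\beta\cdot x}$ and
\[
\varphi(\tau)=\frac1{j!\,j'!}\int_0^\tau(\tau-\sigma)\sigma^j(1-\sigma)^{j'}d\sigma.
\]
Sum over the diagrams with a given timed core, and integrate over the times inside the sites. The result is a monomial $e^{B\cdot x}$ times one factor for each floor. For a floor $v$ with time $\tau$, this factor is
\begin{equation}\label{eq:factors}
\frac{(\tau+\zeta\varphi(\tau))^{n_v}}{n_v!}\qquad\text{or}\qquad\frac{(\tau+\zeta\varphi(\tau))^j-\tau^j}{j!},
\end{equation}
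the second form occurring at special floors with $n_v=j$.

\emph{Estimate.} Let $\tau_0=\frac12\nabla\psi(x_0)\cdot\Delta_6$, which lies in $(0,\frac12]$. For $\tau\in[\tau_0,1]$, both $\tau+\zeta\varphi$ and $(\tau+\zeta\varphi)^j-\tau^j$ contain two consecutive powers of $\zeta$ with positive coefficients. For $x$ near $x_0+i\theta$, the argument of $\zeta$ stays away from $0$. By compactness, there is an $s>0$ with the following property: for such $x$ and $\tau$, the modulus of each factor~\eqref{eq:factors} is at most $e^{-jsn_v}$ times its value at $\Re x$. For $\tau<\tau_0$ we use the triangle inequality.

Consider a diagram of class $B$, and let $M$ be the number of its times that are smaller than $\tau_0$. At least $B\cdot\Delta_6-M$ of its incoming ends have time at least $\tau_0$. Each of these lies in a site attached to a later floor, and a site contains at most $j$ incoming ends. So the total gain is at least a factor $e^{-s(B\cdot\Delta_6-M)}$.

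For a fixed marking, $M$ is binomially distributed with parameters $k$ and $\tau_0$. The grouped series is therefore dominated by
\[
\sum_Bw_B\,e^{B\cdot(\Re x-s\Delta_6)}\bigl(1+\tau_0(e^s-1)\bigr)^{c\cdot B-1}.
\]
This converges locally uniformly where $\psi(\Re x-s\Delta_6)+\tau_0(e^s-1)<0$. At $\Re x=x_0$, the left side is $-\tau_0s+O(s^2)$, and we are free to decrease $s$. So the grouped series converges normally near $x_0+i\theta$. Up to finitely many terms, it agrees with $f(x,1)$ where the latter converges absolutely.
\end{proof}

\section{Proof of the asymptotic formula}\label{sec:proof}

Fix $D$, and let $x_0$ be as in Corollary~\ref{cor:psi}. Write $c=\iota\,e_1$ with $\iota$ a positive integer and $e_1$ primitive, and complete $e_1$ to a basis $e_1,\dots,e_r$ of $H$. Write $x=(\log z)\,e_1+x'$, with $x'$ in the span of $e_2,\dots,e_r$, and let $x_0$ correspond to $(z_0,x_0')$. Consider the polynomials
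\[
Q_n(t)=\sum_m\frac{W_{nD,m}}{(k-1)!\,m!}\,t^m,\qquad k=n\,c\cdot D-1-2m\ge1.
\]
Thus $Q_n(t)$ is the coefficient of $e^{nD\cdot x}$ in $\Omega_u(x,1,t)$.

\begin{lem}\label{lem:quasi}
There are functions $\sigma(t)$ and $a(t)$, holomorphic near $0$ and real for real $t$, with $\sigma'(0)>0$ and $a(0)>0$, such that uniformly for small complex $t$,
\[
Q_n(t)=n^{-(r+2)/2}e^{n\sigma(t)}\bigl(a(t)+O(1/n)\bigr).
\]
\end{lem}
\begin{proof}
Write $\Omega_u(x,1,t)=\sum_N\Lambda_N(x',t)z^N$. This converges for small $z$ by Theorem~\ref{thm:upper}. By Lemma~\ref{lem:CK} and Proposition~\ref{prop:aperiodic}, it continues holomorphically near every point of the compact set
\[
|z|\le z_0,\qquad\Re x'=x_0',\qquad t=0,
\]
except the point $(z_0,x_0',0)$. Here $\Im x'$ is taken modulo $2\pi H$.

Near that point, Proposition~\ref{prop:fold} applies. The equation $R(x,t)=1$ can be solved as $z=e^{-\chi(x',t)}$, where
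\[
\chi(x',0)=\iota\,\psi(x'),\qquad\chi_t(x_0',0)>0.
\]
By~\eqref{eq:sqrt}, the function is a convergent series in $(1-ze^{\chi})^{1/2}$. Its coefficients are holomorphic in $(x',t)$, and the linear coefficient is negative at $(x_0',0)$. The transfer theorem~\cite[Chapter VI]{FS} gives, uniformly for $(x',t)$ near $(x_0',0)$,
\[
\Lambda_N(x',t)=N^{-3/2}e^{N\chi(x',t)}\bigl(A(x',t)+O(1/N)\bigr),
\]
with $A$ holomorphic and $A(x_0',0)>0$. If $\Im x'$ stays away from $0$, then for $\Re x'$ near $x_0'$ and small $t$ the series is holomorphic on a disc of radius greater than $z_0$. There $z_0^N\Lambda_N$ is exponentially small.

Now $Q_n(t)$ is the average of $\Lambda_N(x',t)e^{-nD\cdot x'}$ over the torus $\Re x'=x_0'$, where $N=n\,D\cdot e_1$. Near $x_0'$ the phase is $n$ times
\[
(D\cdot e_1)\,\chi(x',t)-D\cdot x'.
\]
By Corollary~\ref{cor:psi}, at $t=0$ this function has a critical point at $x_0'$ with positive definite Hessian. For small $t$ the critical point moves holomorphically. Let $\sigma(t)$ be the critical value, so that $\sigma'(0)=(D\cdot e_1)\chi_t(x_0',0)>0$. Shift the contour near $x_0'$ through the critical point. The saddle point method in $r-1$ variables gives the formula.
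\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m=0$, set $t=0$ in Lemma~\ref{lem:quasi}. For $1\le m\le\varepsilon n$ with $\varepsilon$ small, let $\tau$ be the small positive solution of $n\tau\sigma'(\tau)=m$. It has the order of $m/n$. By Taylor's formula, for $|\vartheta|\le\pi$,
\[
n\bigl(\sigma(\tau e^{i\vartheta})-\sigma(\tau)\bigr)-im\vartheta=m(e^{i\vartheta}-1-i\vartheta)+O(m\tau\vartheta^2).
\]
Moreover $\Re(e^{i\vartheta}-1)\le-2\vartheta^2/\pi^2$. So Cauchy's formula on the circle $|t|=\tau$ gives
\[
[t^m]Q_n=\frac{e^{n\sigma(\tau)}}{n^{(r+2)/2}\tau^m}\left(\frac{a(0)}{2\pi}\int_{-\pi}^\pi e^{m(e^{i\vartheta}-1-i\vartheta)}d\vartheta+O\Bigl(\frac{\tau+1/n}{\sqrt m}\Bigr)\right).
\]
The integral divided by $2\pi$ equals $m^me^{-m}/m!$, which has the order of $m^{-1/2}$. Since $m/\tau=n\sigma'(\tau)$, we conclude that
\[
W_{nD,m}=a(0)\,(k-1)!\;n^{\,m-(r+2)/2}\,e^{n\sigma(\tau)-m}\,\sigma'(\tau)^m\Bigl(1+O\Bigl(\frac{m+1}n\Bigr)\Bigr).
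\]
This is~\eqref{eq:main} with $C=a(0)/(c\cdot D)$ and
\[
s(\nu)=\sigma(\tau)-\nu+\nu\log\sigma'(\tau),\qquad\nu=\tau\sigma'(\tau).
\]

The implied constant does not grow when $\varepsilon$ is decreased. So we may assume that the last factor in~\eqref{eq:main} lies in $[\frac12,\frac32]$ for large $n$. Positivity and the logarithmic formula follow. Finally, $W_{nD,m+1}/W_{nD,m}=O(n/k^2)=O(1/n)$, which gives monotonicity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $m(n)=o(n)$, the limit is $1$ by Theorem~\ref{thm:main} and~\eqref{eq:IKS}. Otherwise $m(n)\ge\nu n$ along a subsequence, for some $\nu>0$. Along it, Theorem~\ref{thm:upper} gives
\[
\log|W_{nD,m(n)}|\le(c\cdot D-\nu)\,n\log n+O(n).\qedhere
\]
\end{proof}

\section{Example computations}

Take $X=\CP^2$ and let $D$ be the line class. Theorem~\ref{thm:main} implies that for each fixed $m$,
\[
\lim_{d\to\infty}d\,\frac{W_{d,m+1}}{W_{d,m}}=\frac{\sigma'(0)}9.
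\]
The limit is positive and does not depend on $m$. The table illustrates this with values from~\cite{IKS,ABL}. It plays no role in the proofs.

\begin{table}[ht]
\centering
\caption{Welschinger invariants of $\CP^2$ with at most two conjugate pairs.}
\medskip
\begin{tabular}{|c|r|r|r|c|c|}
\hline
$d$ & $W_{d,0}$ & $W_{d,1}$ & $W_{d,2}$ & $dW_{d,1}/W_{d,0}$ & $dW_{d,2}/W_{d,1}$\\
\hline
4 & 240 & 144 & 80 & 2.40 & 2.22\\
5 & 18264 & 9096 & 4272 & 2.49 & 2.35\\
6 & 2845440 & 1209600 & 490368 & 2.55 & 2.43\\
7 & 792731520 & 293758272 & 104600448 & 2.59 & 2.49\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{Alc} A.~Alcolado, \emph{Extended Frobenius manifolds and the open WDVV equations}, Ph.D. thesis, McGill University, 2017.
\bibitem{Alm} G.~F.~de Almeida, \emph{Open Hurwitz flat F manifolds}, arXiv:2503.09258.
\bibitem{ABL} A.~Arroyo, E.~Brugall\'e and L.~L\'opez de Medrano, \emph{Recursive formulas for Welschinger invariants of the projective plane}, Int. Math. Res. Not. (2011); arXiv:0809.1541.
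\bibitem{Ba} V.~Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993), 9--34.
\bibitem{BM} E.~Brugall\'e and G.~Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of the G\"okova Geometry-Topology Conference 2008, 64--90.
\bibitem{Ch} X.~Chen, \emph{Steenrod pseudocycles, lifted cobordisms, and Solomon's relations for Welschinger invariants}, Geom. Funct. Anal. 32 (2022).
\bibitem{CZ} X.~Chen and A.~Zinger, \emph{WDVV-type relations for Welschinger's invariants: applications}, arXiv:1809.08938.
\bibitem{CDG} G.~Cotti, B.~Dubrovin and D.~Guzzetti, \emph{Local moduli of semisimple Frobenius coalescent structures}, SIGMA 16 (2020).
\bibitem{DI} P.~Di Francesco and C.~Itzykson, \emph{Quantum intersection rings}, in The moduli space of curves, Progr. Math. 129, 1995.
\bibitem{Du} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, in Lecture Notes in Math. 1620, 1996.
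\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.
\bibitem{Gi} A.~Givental, \emph{A mirror theorem for toric complete intersections}, in Progr. Math. 160, 1998.
\bibitem{GTX} S.~Guo, G.~Tian and T.~Xu, \emph{All-genus large-degree asymptotics for Gromov-Witten invariants of the projective plane}, arXiv:2608.18883.
\bibitem{HS} A.~Horev and J.~P.~Solomon, \emph{The open Gromov-Witten-Welschinger theory of blowups of the projective plane}, arXiv preprint, 2012.
\bibitem{IKS} I.~Itenberg, V.~Kharlamov and E.~Shustin, \emph{Logarithmic equivalence of Welschinger and Gromov-Witten invariants}, Russian Math. Surveys 59 (2004); arXiv:math/0407188.
\bibitem{Ke} H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963), 960--969.
\bibitem{Sh} E.~Shustin, \emph{A tropical calculation of the Welschinger invariants of real toric Del Pezzo surfaces}, J. Algebraic Geom. 15 (2006), 285--322.
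\bibitem{We} J.-Y.~Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005), 195--234.
\end{thebibliography}

\end{document}
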